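\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Positive solutions of an inviscid dyadic model.\\
Onsager regularity and self-similar decay.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-negative finite energy solutions of the inviscid dyadic
model with coefficients $k_n=2^{\beta n}$. For $\beta\geq1$ we prove the
optimal bound $\sup_nk_n^{1/3}X_n(t)\leq C\|X(0)\|^{2/3}t^{-1/3}$ for all
$t>0$, which settles a conjecture of Cheskidov and Zaya. For every
$\beta>0$ we show that $k_n^{1/3}X_n(t)$ has a finite limit for a.e.\ $t$,
and that each non-zero solution is asymptotic to a self-similar one in the
critical norm. In particular it has exactly the Onsager regularity from
some time on.
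\end{abstract}

\section*{Introduction}
In the picture of turbulence due to Kolmogorov and Onsager, the nonlinear
term of the Euler equations carries energy to arbitrarily small scales and
leaves the velocity with one third of a derivative. The cascade should
therefore destroy any higher regularity, and it should also improve data
which are rougher than this.

The dyadic model~\eqref{e:X}, which goes back to~\cite{DN} and~\cite{KP},
is a simple setting in which to test both statements. The variable $X_n$
stands for the part of the velocity at frequencies of order $2^n$, and the
energy flux through the $n$-th shell is $2k_nX_n^2X_{n+1}$, with
$k_n=2^{\beta n}$. Three-dimensional flows correspond to
$1\leq\beta\leq5/2$, see~\cite{CDF}. A flux of order one means
$X_n\sim k_n^{-1/3}$, and this decay is called Onsager regularity.

The loss of regularity is well understood: positive solutions blow up in
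every norm above the Onsager one and dissipate energy~\cite{CFP,BFM11}.
Less is known about the gain. Barbato and Morandin~\cite{BM} proved that
$\sup_nn^{-\alpha}k_n^{1/3}X_n(t)<\infty$ for $\alpha>1/3$ and a.e.\ $t$.
For $\beta\geq1$, refining the invariant region of~\cite{BMR}, they also
obtained
\[
\sup_nk_n^{\frac13-\frac1{3\beta}}X_n(t)\leq C\|x\|^{2/3}t^{-1/3}
\qquad\text{for all }t>0,
\]
where $x=X(0)$. For $\beta=5/2$, Cheskidov and Zaya~\cite{CZ} raised the
exponent of $k_n$ from $1/5$ to $6/25$, and conjectured that $1/3$ holds at
all positive times. The survey~\cite{CDF} conjectures that every solution
has exactly the Onsager regularity from some time on.

The closest recent work is by Zhang~\cite{Z}. It reaches the critical
dissipation for the viscous model when $\beta>3/2$, using the monotonicity
of $\sum_n2^{-n}\dot X_n^2$. That estimate does not rely on viscosity, but
it controls the Onsager scale only for $\beta>3/2$.

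Our main results are Theorems~\ref{t:reg}, \ref{t:conv} and~\ref{t:ae}.
For non-negative $x\in l^2$ they give the following.
\begin{enumerate}
\item If $\beta\geq1$, then
$\sup_nk_n^{1/3}X_n(t)\leq C\|x\|^{2/3}t^{-1/3}$ for all $t>0$.
\item If $\beta\geq1$, the limit $K(t)=\lim_nk_n^{1/3}X_n(t)$ exists for
all $t>0$, and $\frac d{dt}\|X\|^2=-2^{1-\beta/3}K^3$.
\item For all $\beta>0$, $K(t)$ exists and is finite for a.e.\ $t>0$.
\item For all $\beta>0$ and $x\neq0$, $tk_n^{1/3}X_n(t)$ converges to a
self-similar profile as $t\to\infty$, uniformly in $n$, and
$0<K(t)<\infty$ for all large $t$.
\end{enumerate}
Thus the conjecture of~\cite{CZ} holds for all $\beta\geq1$, and that
of~\cite{CDF} for all $\beta>0$. One case is left open. For $\beta<1$ the
times at which $\sup_nk_n^{1/3}X_n(t)=\infty$ form a bounded null set, and
we do not know whether this set can contain a positive time.

Sections~\ref{s:reg} and~\ref{s:ineq} prove statements 1 and 2, by means
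of a Lyapunov function which measures the differences between consecutive
terms of $k_n^{1/3}X_n$. Section~\ref{s:self} treats large times with a
relative entropy. Section~\ref{s:small} completes statements 3 and 4 for
$\beta<1$.

\section{Model}
Let $\beta>0$ and $k_n=2^{\beta n}$, and write $\|\cdot\|$ for the norm of
$l^2$. A solution is a sequence of differentiable functions on
$[0,\infty)$ such that
\begin{equation}\label{e:X}
\dot X_n=k_{n-1}X_{n-1}^2-k_nX_nX_{n+1},\qquad X_n(0)=x_n,\qquad n\geq1,
\end{equation}
where $X_0=0$. Unless otherwise stated, $x\in l^2$ and $x_n\geq0$ for all
$n$. By variation of constants the components stay non-negative, and if
$x_1>0$ they are all positive for $t>0$. Since
\begin{equation}\label{e:flux}
\frac d{dt}\sum_{i\leq n}X_i^2=-2k_nX_n^2X_{n+1},
\end{equation}
$\|X(t)\|$ is non-increasing. We use the fact that for such $x$ the
solution is unique. This is proved in~\cite{BFM10} for $\beta\leq1$ and
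in~\cite[Section~4]{BM} for $\beta>1$.

The letters $C$ and $\kappa$ denote positive constants which depend only
on $\beta$ and may change from line to line. Set
\[
\mu=2^{2\beta/3},\qquad Y_n=2^{-\beta/3}k_n^{1/3}X_n,\qquad
d_n=Y_{n+1}-Y_n .
\]
Then $Y_0=0$, $\|X\|^2=\mu\sum_n\mu^{-n}Y_n^2$, and
\begin{equation}\label{e:Y}
Y_n'=\mu^n(Y_{n-1}^2-Y_nY_{n+1}),\qquad 0\leq Y_n\leq\mu^{n/2}\|x\|.
\end{equation}

The \emph{truncated system} of order $N$ consists of the
equations~\eqref{e:Y} for $1\leq n\leq N$, with $Y_{N+1}:=Y_N$ and initial
values $Y_n(0)+1/N$. Its solution is strictly positive, and it is global
because
\begin{equation}\label{e:trunc}
\frac d{dt}\sum_{n=1}^N\mu^{-n}Y_n^2=-2Y_N^3 .
\end{equation}
Each component and its derivative are bounded uniformly in $N$. By the
Ascoli--Arzel\`a theorem and uniqueness, each component converges to the
corresponding one of $Y$ as $N\to\infty$, uniformly on bounded intervals.

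The following lemma rests on a computation of the kind used in~\cite{CFP}.

\begin{lem}\label{l:delta}
Let $\beta>0$ and $\Delta=\sum_{n\geq0}d_n^2$. Then $\Delta\in L^1(0,T)$
and $\|X(T)\|\leq C/T$ for all $T>0$.
\end{lem}
\begin{proof}
For the truncated system,
\[
\frac d{dt}\sum_{n=1}^N\mu^{-n}Y_n
=\frac12\sum_{n=0}^{N-1}d_n^2-\frac32Y_N^2 .
\]
Integrate in time. Bound the sum on the left by the Cauchy--Schwarz
inequality, and $\int_0^TY_N^2$ by H\"older's inequality
and~\eqref{e:trunc}. Fatou's lemma then gives
\[
\int_0^T\Delta\,dt\leq C\bigl(\|x\|+T^{1/3}\|x\|^{4/3}\bigr).
\]
Since $Y_n^2\leq n\Delta$, we have $\|X\|^2\leq C\Delta$, so
$T\|X(T)\|^2$ satisfies the same bound. Hence the norm is halved within
time $C/\|x\|$. Restarting the solution, we see that the norm goes from
$2^{j+1}\eta$ to $2^j\eta$ within time $C/(2^j\eta)$. Summing over
$j\geq0$ gives $\|X(2C/\eta)\|\leq\eta$ for every $\eta>0$.
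\end{proof}

\section{Regularity at all positive times}\label{s:reg}
\begin{thm}\label{t:reg}
Let $\beta\geq1$. For all $t>0$,
\begin{equation}\label{e:main}
\sup_nk_n^{1/3}X_n(t)\leq
C\min\Bigl\{\|x\|^{2/3}t^{-1/3},\ t^{-1},\ \sup_nk_n^{1/3}x_n\Bigr\}.
\end{equation}
The limit $K(t)=\lim_nk_n^{1/3}X_n(t)$ exists, and
\begin{equation}\label{e:rate}
|k_n^{1/3}X_n(t)-K(t)|\leq Ck_n^{-\kappa}t^{-1}.
\end{equation}
The energy is $C^1$ on $(0,\infty)$, with
$\frac d{dt}\|X\|^2=-2^{1-\beta/3}K^3$.
\end{thm}

The proof requires two lemmas. For $a\geq0$ and $b>0$ define
\[
\Phi(a,b)=\begin{cases}
(a-b)^2(3a+b)/a^2,&b\leq a,\\
3(b-a)^2/b,&a\leq b,
\end{cases}
\]
and
\[
S(a,b)=\begin{cases}
a^2\sigma(b/a),&b\leq a,\\
3(b^2-a^2)^2/b^2,&a\leq b,
\end{cases}
\]
where $\sigma(u)=(1-u)^2(3.15+3.2u+4u^2)$. All decimals in this paper are
exact. The function $\Phi$ is $C^1$, with partial derivatives
\[
(\Phi_1,\Phi_2)=\begin{cases}
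\bigl(B(b/a),\,-A(b/a)\bigr),&b\leq a,\\
\bigl(-6(1-a/b),\,3(1-a^2/b^2)\bigr),&a\leq b,
\end{cases}
\]
where $A(u)=(1-u)(5+3u)$ and $B(u)=(1-u)(3+3u+2u^2)$. From the definitions,
\begin{equation}\label{e:size}
3(\sqrt a-\sqrt b)^2\leq\Phi(a,b)\leq4|a-b|,\qquad S(a,b)\geq3(a-b)^2 .
\end{equation}
Moreover $|\Phi_2(a,b)|\leq8|a-b|/\max(a,b)$, while
$|a^2-bc|\leq\max(a,b)(2|a-b|+|b-c|)$. Therefore
\begin{equation}\label{e:err}
|\Phi_2(a,b)(a^2-bc)|\leq20(a-b)^2+4(b-c)^2 .
\end{equation}

\begin{lem}\label{l:ineq}
For $a\geq0$ and $b,c>0$ let
\[
T(a,b,c)=-\bigl(\Phi_2(a,b)+\Phi_1(b,c)\bigr)(a^2-bc).
\]
Then $T(a,b,c)+S(b,c)\geq0.63\,S(a,b)$.
\end{lem}
This is proved in Section~\ref{s:ineq}. The hypothesis $\beta\geq1$ is
used only to ensure $0.63\mu>1$, which holds because $\mu^3\geq4$ and
$0.63^3=0.250047$.

\begin{lem}\label{l:smooth}
Let $\beta\geq1$. There is $r=r(\beta)>1$ with the following property.
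Let $t>0$ and $m\geq0$, and suppose that $Y_n\leq M$ on $[0,t]$ for
$0\leq n\leq m$. Then, for $n\geq m$,
\begin{equation}\label{e:smooth}
\bigl(\sqrt{Y_{n+1}(t)}-\sqrt{Y_n(t)}\bigr)^2
\leq Cr^{m-n}\Bigl(M+\frac1{\mu^mt}\Bigr).
\end{equation}
In particular $\sup_nY_n(t)\leq C(M+\mu^{-m}t^{-1})$.
\end{lem}
\begin{proof}
The truncated solutions satisfy the hypothesis with $M+o(1)$ in place of
$M$. So it is enough to prove~\eqref{e:smooth} for them, uniformly in
$N>m$. For $1<r<\mu$ let
\[
L=\sum_{n=0}^{N-1}r^{n-m}\Phi(Y_n,Y_{n+1}),\qquad S_n=S(Y_n,Y_{n+1}).
\]
Since $Y_{N+1}=Y_N$, we have $\Phi_1(Y_N,Y_{N+1})=S_N=d_N=0$. Thus
\begin{align*}
r^mL'&=\sum_{n=1}^N(r\mu)^n
\bigl(r^{-1}\Phi_2(Y_{n-1},Y_n)+\Phi_1(Y_n,Y_{n+1})\bigr)
(Y_{n-1}^2-Y_nY_{n+1})\\
&\leq\sum_{n=1}^N(r\mu)^n
\bigl(S_n-0.63S_{n-1}+(r-1)(20d_{n-1}^2+4d_n^2)\bigr)\\
&\leq-\bigl(3(0.63\mu-1)-(r-1)(20r\mu+4)\bigr)
\sum_{n=0}^{N-1}(r\mu)^nd_n^2 .
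\end{align*}
The second line uses Lemma~\ref{l:ineq} and~\eqref{e:err}. The third uses
a shift of the index and~\eqref{e:size}. Fix $r$ so close to $1$ that the
last bracket is positive. Then
\[
L'\leq-\kappa\sum_{n=0}^{N-1}r^{n-m}\mu^nd_n^2 .
\]
By~\eqref{e:size}, the terms of $L$ with $n<m$ add up to at most
$4M/(r-1)$. Hence, by the Cauchy--Schwarz inequality and $r<\mu$,
\[
f:=L-\frac{4M}{r-1}\leq4\sum_{n=m}^{N-1}r^{n-m}|d_n|
\leq C\mu^{-m/2}(-L')^{1/2}.
\]
The function $f$ is non-increasing. If $f(t)>0$, then
$f'\leq-\kappa\mu^mf^2$ on $[0,t]$, and so $f(t)\leq C\mu^{-m}t^{-1}$.
In all cases $L(t)\leq C(M+\mu^{-m}t^{-1})$, and the lower bound for
$\Phi$ gives~\eqref{e:smooth}. The last assertion follows by summing the
square roots of~\eqref{e:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Assume $x\neq0$. Lemma~\ref{l:smooth} with $m=0$ and $M=0$ gives
$Y_n(t)\leq C/t$ and $|d_n(t)|\leq Cr^{-n/2}/t$. This proves the second
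bound in~\eqref{e:main}, and~\eqref{e:rate}. The right-hand side
of~\eqref{e:flux} therefore converges to $-2^{1-\beta/3}K^3$ locally
uniformly on $(0,\infty)$, which proves the statement on the energy.

If $t\|x\|\geq1$, the first bound follows from the second. Otherwise take
the largest $m\geq0$ with $\mu^{3m/2}t\|x\|\leq1$, and
$M=\mu^{m/2}\|x\|$. Both $M$ and $\mu^{-m}t^{-1}$ are at most
$C\|x\|^{2/3}t^{-1/3}$, and the lemma applies by~\eqref{e:Y}.

Finally suppose $M_0=\sup_nY_n(0)<\infty$. If $4M_0t\geq1$, the third
bound follows from the second. Otherwise take the largest $m\geq0$ with
$4M_0\mu^mt\leq1$. Since $Y_n'\leq\mu^nY_{n-1}^2$, induction on $n$ gives
$Y_n\leq2M_0$ on $[0,t]$ for $n\leq m$. The lemma yields
$\sup_nY_n(t)\leq CM_0$.
\end{proof}

\section{The three-shell inequality}\label{s:ineq}
\begin{proof}[Proof of Lemma~\ref{l:ineq}]
By homogeneity we may take $b=1$. We write $T=T(a,1,c)$.

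\smallskip\emph{Step 1. The cases in which $a\leq1$ or $c\geq1$.}

\noindent If $a\leq1$, put $f=1-a^2$, so that $S(a,1)=3f^2$. When
$c=1-q\leq1$ we have $B(c)\geq3q$ and $\sigma(c)\geq qB(c)$. Hence
\[
T+S(1,c)=(3f+B(c))(f-q)+\sigma(c)\geq3f^2 .
\]
When $c=1+h\geq1$,
\begin{align*}
T+S(1,c)&=(3f-6h/c)(f+h)+3h^2(1+1/c)^2\\
&\geq3(f^2-fh+h^2)\geq\tfrac34S(a,1).
\end{align*}
If $a\geq1$ and $c=1+h\geq1$, put $u=1/a$ and
$A=A(u)=(a-1)u(5+3u)$. Then
\begin{align*}
T+S(1,c)&=(A+6h/c)(a^2-1-h)+3h^2(1+1/c)^2\\
&\geq A(a^2-1)-Ah+3h^2\geq A(a^2-1)-A^2/12\\
&\geq(a-1)^2\bigl((5+3u)(1+u)-\tfrac{16}3u^2\bigr)\geq(a-1)^2(5+5u).
\end{align*}
This suffices, because $S(a,1)\leq(a-1)^2(3.15+7.2u)$.

\smallskip\emph{Step 2. Reduction of the case $a\geq1\geq c$.}

\noindent Put $u=1/a$ and $v=c$. Dividing by $a^2$, we must show that
\[
P=(A(u)-B(v))(1-u^2v)+u^2\sigma(v)-0.63\,\sigma(u)
\]
is non-negative on $[0,1]^2$. Expanding,
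\begin{align*}
P={}&0.0155-0.047u-0.3225u^2+3.024u^3-2.52u^4\\
&+u^2(3u^2+2u-5.1)v+(1+0.75u^2)v^2+(2-5.8u^2)v^3+2u^2v^4 .
\end{align*}
By continuity we may assume $u=\xi/(1+\xi)$ and $v=\eta/(1+\eta)$ with
$\xi,\eta>0$. With $z=\xi/\eta$ we get
\[
Q:=(1+\xi)^4(1+\eta)^4P=\sum_{k=0}^6h_k(z)\eta^k,
\]
where
\begin{align*}
h_0&=0.0155,\\
h_1&=0.062+0.015z,\\
h_2&=1.093+0.06z-0.3705z^2,\\
h_3&=4.062+4.09z-6.582z^2+2.3z^3,\\
h_4&=3.0155+16.06z-10.773z^2+z^3+0.15z^4,\\
h_5&=z(12.015+2.918z-5.3z^2+0.5z^3),\\
h_6&=z^2(9.4795-8z+2.35z^2).
\end{align*}

\emph{Step 3. The range $z\leq2$.}

\noindent On $[0,2]$ the polynomials $h_2$, $h_4$ and $h_5/z$ are concave.
They are positive at $0$, and their values at $2$ are $-0.269$, $2.4435$
and $0.651$. The quadratic $h_6/z^2$ has negative discriminant, and
\[
h_3=2.3z(z-1.5)^2+0.318z^2-1.085z+4.062\geq1 .
\]
Therefore $Q\geq\eta(0.062-0.269\eta+\eta^2)\geq0$.

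\smallskip\emph{Step 4. The range $z\geq2$.}

\noindent Let $w=(z-2)\eta\geq0$. Expanding each $h_k$ at $z=2$ gives
$Q=\sum_{i=0}^4q_iw^i$, with
\begin{align*}
q_0={}&0.0155+0.092\eta-0.269\eta^2+4.314\eta^3\\
&+2.4435\eta^4+1.302\eta^5+11.518\eta^6,\\
q_1={}&0.015-1.422\eta+5.362\eta^2-10.232\eta^3-23.913\eta^4+17.118\eta^5,\\
q_2={}&-0.3705+7.218\eta-1.173\eta^2-16.882\eta^3+17.8795\eta^4,\\
q_3={}&2.3+2.2\eta-1.3\eta^2+10.8\eta^3\geq2.3,\\
q_4={}&0.15+0.5\eta+2.35\eta^2\geq0 .
\end{align*}
The next three inequalities hold coefficient by coefficient:
\begin{align*}
q_0-0.0155-16\eta^5\geq{}&\eta(0.092-0.269\eta+0.314\eta^2)\\
&+\eta^3(4-5\eta)^2(0.14+0.46\eta),\\
q_1+0.08+16\eta^3\geq{}&(1-8\eta)^2(0.09+0.006\eta-0.31\eta^2+0.26\eta^3),\\
q_2+0.3705-4\eta\geq{}&\eta(2-3\eta)^2(0.76+1.98\eta).
\end{align*}
Their right-hand sides are non-negative. Indeed the quadratic in the first
one has negative discriminant, and the maximum of $0.31\eta^2-0.26\eta^3$
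on $[0,\infty)$ is $4\cdot0.31^3/(27\cdot0.26^2)<0.07$. It follows that
\[
Q\geq4\eta(w-2\eta^2)^2+\bigl(0.0155-0.08w-0.3705w^2+2.3w^3\bigr).
\]
The last cubic dominates $(w-0.175)^2(2.3w+0.43)$, again coefficient by
coefficient. Hence $Q\geq0$.
\end{proof}

\section{Convergence to the self-similar solution}\label{s:self}
A positive sequence $(b_n)_{n\geq1}$ gives a solution $Y_n=b_n/t$
of the equations~\eqref{e:Y} for $t>0$ if and only if
\begin{equation}\label{e:b}
b_{n+1}=\frac{b_{n-1}^2}{b_n}+\mu^{-n},\qquad n\geq1,\quad b_0=0 .
\end{equation}
Such solutions were found in~\cite{BFM11}, see also~\cite{J}. We include
a construction which gives the properties we need for every $\beta$.

\begin{lem}\label{l:b}
For every $\beta>0$, \eqref{e:b} has a positive non-decreasing solution
with a finite limit $b_\infty$.
\end{lem}
\begin{proof}
Each $b_n$ is a continuous function of $b_1\in(0,\infty)$, and
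$b_2=1/\mu$. Call $n$ a descent if $b_{n+1}<b_n$. In that case
\[
b_{n+2}>b_{n+1}+\mu^{-n-1},\qquad b_{n+3}<b_{n+1}+\mu^{-n-2}<b_{n+2}.
\]
So $n+2$ is a descent and $n+1$ is not, and all descents have the same
parity. The values of $b_1$ which produce an odd descent and those which
produce an even one therefore form disjoint open sets. Neither is empty:
$1$ is a descent for large $b_1$, and $2$ is a descent for small $b_1$,
since $b_3=\mu b_1^2+\mu^{-2}$. By connectedness some $b_1$ produces no
descent. For this value, $b_n\leq b_{n+1}\leq b_n+\mu^{-n}$.
\end{proof}

We fix such a sequence from now on.

\begin{thm}\label{t:conv}
Let $\beta>0$ and $x_1>0$. Then
\[
\lim_{t\to\infty}\ \sup_n\bigl|t\,k_n^{1/3}X_n(t)-2^{\beta/3}b_n\bigr|=0 .
\]
For all large $t$ the limit $K(t)$ exists and $0<K(t)<\infty$.
\end{thm}

We first prove convergence of each component. The proof combines a
logarithmic entropy of Lotka--Volterra type with the weights $2^{-n}$ used
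for uniqueness in~\cite{BFM10}.

\begin{lem}\label{l:comp}
Let $\beta>0$ and $x_1>0$. Then $tY_n(t)\to b_n$ as $t\to\infty$, for
every $n$.
\end{lem}
\begin{proof}
Let $z_n(s)=e^sY_n(e^s)/b_n>0$ for $s\geq0$, and
$\alpha_n=\mu^nb_{n-1}^2/b_n$. Then $1+\alpha_n=\mu^nb_{n+1}$ and
\begin{equation}\label{e:z}
z_n'=z_n+\alpha_nz_{n-1}^2-(1+\alpha_n)z_nz_{n+1}.
\end{equation}
Since $\alpha_1=0$, we may set $z_0=1$. Define
\[
g(z)=\frac{z^2-1}2-\log z\geq0,\qquad c_n=\frac{b_n^2}{(2\mu)^n},\qquad
H=\sum_{n\geq1}c_ng(z_n).
\]

\emph{Step 1. $H(0)$ is finite.}

\noindent By~\eqref{e:Y} there is $\Gamma\geq2$, depending on $x$, such
that $\mu^{n+1}Y_{n+2}\leq\Gamma^n$ for all $n\geq1$. Let $m_n>0$ be the
minimum of $Y_n$ on $[1-2^{1-n},1]$. Variation of constants over intervals
of length $\Gamma^{-n}$ gives $m_{n+1}\geq e^{-1}\Gamma^{-n}m_n^2$. Hence
$2^{-n}\log m_n$ is bounded below, and so is $2^{-n}\log z_n(0)$. Since
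$\sum_n2^nc_n$ and $\sum_nc_nz_n(0)^2$ converge, $H(0)<\infty$.

\smallskip\emph{Step 2. The entropy inequality.}

\noindent By~\eqref{e:z},
\begin{align*}
\frac d{ds}g(z_n)={}&2\alpha_n(z_{n-1}^2-1)(z_n-1)
-(1+\alpha_n)(z_n^2-1)(z_{n+1}-1)\\
&-\alpha_n\bigl(1+z_{n-1}^2/z_n\bigr)(z_n-1)^2 .
\end{align*}
We have $2c_{n+1}\alpha_{n+1}=c_n(1+\alpha_n)=2^{-n}b_n^2b_{n+1}$, so the
terms in the first line telescope. This leaves
\[
\frac d{ds}\sum_{n=1}^Nc_ng(z_n)\leq-\sum_{n=1}^Nc_n\alpha_n(z_n-1)^2
+2^{-N}b_\infty^3(z_N^2+z_{N+1}).
\]
As $N\to\infty$ the last term tends to zero uniformly on bounded
intervals. For $\beta\geq1$ this follows from Theorem~\ref{t:reg}. For
$\beta<1$ it follows from~\eqref{e:Y} and $\mu<2$. Therefore
\[
H(s)+\int_0^s\sum_nc_n\alpha_n(z_n-1)^2\leq H(0).
\]

\emph{Step 3. Conclusion.}

\noindent Each $z_n$ is bounded on $[0,\infty)$ by Step 2, and
by~\eqref{e:z} so are $z_n'$ and $z_n''$. For $n\geq2$ the function
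$(z_n-1)^2$ is integrable and Lipschitz, so $z_n\to1$. Since $z_2$
converges and $z_2''$ is bounded, $z_2'\to0$. Now~\eqref{e:z} with $n=2$
gives $z_1\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv} for $\beta\geq1$]
By~\eqref{e:rate}, for $n\geq m$,
\[
|tY_n(t)-b_n|\leq Ck_m^{-\kappa}+|tY_m(t)-b_m|+(b_\infty-b_m).
\]
Apply Lemma~\ref{l:comp} to the first $m$ components, and then let
$m\to\infty$. This gives uniform convergence, and hence
$tK(t)\to2^{\beta/3}b_\infty>0$.
\end{proof}
The case $\beta<1$ is proved at the end of the next section.

If $X$ solves~\eqref{e:X}, so does the sequence
$\tilde X_{n+m}(t)=X_n(k_mt)$, with the first $m$ components equal to
zero. Thus Theorem~\ref{t:conv} covers every non-negative $x\neq0$, with a
shifted profile, and the exponent of $k_n$ in~\eqref{e:main} cannot be
raised for any of these data. Shifting the solution $Y_n=b_n/(1+t)$ gives
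data of fixed norm for which $\sup_nk_n^{1/3}X_n(t)\geq\kappa t^{-1/3}$ at
$t=1/k_m$. So the rate $t^{-1/3}$ is also optimal.

Data of arbitrary sign are covered as well, if the energy does not
increase. By~\cite[Section~2]{BM}, a solution with $x\in l^2$, $x_1>0$ and
$\|X(t)\|$ non-increasing has all components positive after a finite time.
Theorem~\ref{t:conv} therefore holds for these solutions too.

\section{Small values of $\beta$}\label{s:small}
\begin{thm}\label{t:ae}
Let $\beta>0$. For a.e.\ $t>0$ the limit $K(t)=\lim_nk_n^{1/3}X_n(t)$
exists and is finite.
\end{thm}

In view of Theorem~\ref{t:reg} we assume $\beta<1$ throughout this
section, that is, $\mu^3<4$. We show that a solution which is almost
constant in $n$ at one scale is closer to a constant at all finer scales.
The scheme is the classical improvement of flatness of De~Giorgi and
Campanato. Fix $\omega$, $\omega'$ and $\theta$ with
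\[
\max\Bigl(\frac1\mu,\frac{\mu^3}4\Bigr)<\omega<1,\qquad
\frac14<\omega'<\frac\omega{\mu^3},\qquad\theta=\frac\omega\mu .
\]
The function $\chi(y)=|2y-1|/\sqrt y$ is less than $1$ on $(1/4,1)$.
Moreover $\chi(\omega)<\omega$, because $\omega>1/2$ and
$\omega^{3/2}-2\omega+1=(1-\sqrt\omega)(1+\sqrt\omega-\omega)>0$.

\begin{lem}\label{l:tail}
Let $m\geq1$, $c>0$ and $R=\sum_{j\geq1}\theta^j(Y_{m+j}-c)^2$. If
$Y_m\leq2c$ on $[t_1,t]$, then
\[
R(t)\leq R(t_1)e^{-\kappa c\mu^m(t-t_1)}
+C\int_{t_1}^tc\mu^me^{-\kappa c\mu^m(t-s)}(Y_m(s)-c)^2\,ds .
\]
\end{lem}
\begin{proof}
Let $Z_j=Y_{m+j}-c$ and $R_N=\sum_{j=1}^N\theta^jZ_j^2$. By~\eqref{e:Y},
\begin{align*}
\frac{R_N'}{2\mu^m}={}&\omega Z_1(Y_m^2-c^2)
+\omega^NZ_N(c^2-Y_{m+N}Y_{m+N+1})\\
&+\sum_{j=1}^{N-1}\omega^j
\bigl((2\omega-1)cZ_jZ_{j+1}-cZ_j^2-(1-\omega)Z_j^2Z_{j+1}\bigr).
\end{align*}
Since $Z_{j+1}\geq-c$, the last two terms in the bracket add up to at most
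$-\omega cZ_j^2$. So the sum is at most
\[
-c(\omega-\chi(\omega))\sum_{j=1}^N\omega^jZ_j^2+c\,\omega^NZ_N^2 .
\]
The first term of the identity is at most $3c|Z_0Z_1|$. By Young's
inequality,
\[
R_N'\leq-\kappa c\mu^mR_N+Cc\mu^mZ_0^2
+2c\mu^m\omega^N\bigl(Z_N^2+cY_{m+N}+Y_{m+N}Y_{m+N+1}\bigr).
\]
By $Y_n^2\leq n\Delta$ and Lemma~\ref{l:delta}, the last term tends to
zero in $L^1(t_1,t)$. Integrate the inequality and let $N\to\infty$.
\end{proof}

\begin{defi}
Let $m\geq1$, $c>0$ and $t_0\geq1/(c\mu^m)$. The solution is
$\varepsilon$-flat at $(m,c,t_0)$ if
\[
\sum_{j\geq0}\theta^j(Y_{m+j}(t)-c)^2\leq\varepsilon^2c^2
\qquad\text{for }t_0-\frac1{c\mu^m}\leq t\leq t_0 .
\]
\end{defi}

\begin{lem}\label{l:flat}
There is $\varepsilon_0=\varepsilon_0(\beta)>0$ such that, if the solution
is $\varepsilon$-flat at $(m,c,t_0)$ with $\varepsilon\leq\varepsilon_0$,
then $Y_n(t_0)$ converges as $n\to\infty$, and
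$|Y_n(t_0)-c|\leq C\varepsilon c$ for all $n\geq m$.
\end{lem}
\begin{proof}
For $s\in[-1,0]$ let $U_j(s)=c^{-1}Y_{m+j}(t_0+s/(c\mu^m))$ and
$V_j=U_j'$. Then $|U_j-1|\leq\varepsilon\theta^{-j/2}$ for $j\geq0$, and
$V_j=\mu^j(U_{j-1}^2-U_jU_{j+1})$ for $j\geq1$.

Put $\chi_0=\max(\chi(\omega),\chi(\omega'))<1$, and fix
$\delta\in(0,1/3)$ with $\chi_0(1+\delta)<1-\delta$. We shall choose a
large integer $J$, then $N>J$, and finally
$\varepsilon_0=\delta\theta^{(N+2)/2}$. In Steps 1 and 2 the constants do
not depend on $J$ or $N$. The choice of $\varepsilon_0$ gives
\begin{equation}\label{e:crude}
|U_j-1|\leq\delta\quad(j\leq N+2),\qquad
|V_j|\leq C\varepsilon\mu^j\theta^{-j/2}\quad(1\leq j\leq N+1).
\end{equation}

\emph{Step 1. The component $U_J$ varies slowly.}

\noindent As in~\cite{Z} we estimate the time derivative, but with
different weights. Let $\Omega_j=\omega^j$ for $j\leq J$, and
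$\Omega_j=\omega^J(\omega')^{j-J}$ for $j\geq J$. Let $p$ be the least
integer with $\mu^p\geq J^2$. For large $J$ we have $1\leq p<J$. Set
$F=\sum_{j=p+1}^N\Omega_j\mu^{-j}V_j^2$. Differentiating the equation,
\begin{align*}
\tfrac12F'={}&2\Omega_{p+1}U_pV_pV_{p+1}-\Omega_NU_NV_NV_{N+1}\\
&+\sum_{j=p+1}^{N-1}(2\Omega_{j+1}-\Omega_j)U_jV_jV_{j+1}
-\sum_{j=p+1}^N\Omega_jU_{j+1}V_j^2 .
\end{align*}
We have $|2\Omega_{j+1}-\Omega_j|\leq\chi_0\sqrt{\Omega_j\Omega_{j+1}}$.
By the choice of $\delta$, the second line is at most
$-\kappa\sum_{j=p+1}^N\Omega_jV_j^2\leq-\kappa\mu^pF$.
By~\eqref{e:crude},
\[
\Omega_jV_j^2\leq\begin{cases}
C\varepsilon^2\mu^{3j},&1\leq j\leq J,\\
C\varepsilon^2\mu^{3J}(\omega'\mu^3/\omega)^{j-J},&J\leq j\leq N+1.
\end{cases}
\]
Since $\omega'\mu^3<\omega$, we can choose $N$ with
$\mu^{3J}(\omega'\mu^3/\omega)^{N-J}\leq1$. Then
\[
F'\leq-\kappa\mu^pF+C\varepsilon^2\mu^{3p},\qquad
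F(-1)\leq C\varepsilon^2\mu^{3J}.
\]
On $[-1/2,0]$ it follows that
\begin{equation}\label{e:slow}
\theta^JV_J^2\leq F\leq
C\varepsilon^2\bigl(\mu^{3J}e^{-\kappa J^2}+\mu^{2p}\bigr)
\leq C\varepsilon^2J^4 .
\end{equation}

\emph{Step 2. Flatness improves.}

\noindent Let $c'=U_J(0)\in[2/3,4/3]$, so that $U_J\leq2c'$.
By~\eqref{e:slow},
$(U_J(s)-c')^2\leq C\varepsilon^2J^4\theta^{-J}s^2$ on $[-1/2,0]$. By
flatness, $\sum_{j\geq1}\theta^j(U_{J+j}-c')^2\leq
C\varepsilon^2\theta^{-J}$ at $s=-1/2$. Apply Lemma~\ref{l:tail} from this
time, with $m+J$ and $cc'$ in place of $m$ and $c$. For large $J$ and
$-2\mu^{-J}\leq s\leq0$ we get
\[
\sum_{j\geq0}\theta^j(U_{J+j}(s)-c')^2\leq
C\varepsilon^2\bigl(\theta^{-J}e^{-\kappa\mu^J}+J^4(\omega\mu)^{-J}\bigr).
\]
Since $\omega\mu>1$, we can fix $J=J(\beta)$ so that this is at most
$\varepsilon^2/9\leq(\varepsilon c'/2)^2$. The solution is then
$\varepsilon/2$-flat at $(m+J,Y_{m+J}(t_0),t_0)$.

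\smallskip\emph{Step 3. Iteration.}

\noindent Let $c_0=c$ and $c_i=Y_{m+iJ}(t_0)$ for $i\geq1$. By induction
the solution is $2^{-i}\varepsilon$-flat at $(m+iJ,c_i,t_0)$. Hence
\[
|Y_{m+iJ+j}(t_0)/c_i-1|\leq2^{-i}\varepsilon\theta^{-J/2},
\qquad0\leq j\leq J .
\]
The case $j=J$ bounds $|c_{i+1}/c_i-1|$. These errors are summable in $i$,
and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ae}]
Let $\Delta_k=\sum_{n\geq k}d_n^2$. By Lemma~\ref{l:delta}, almost every
$t_0>0$ satisfies $\Delta(t_0)<\infty$ and is a Lebesgue point of all the
$\Delta_k$. Fix such a $t_0$. If $Y_n(t_0)\to0$ we are done. Otherwise let
$m\to\infty$ along a sequence on which $c=Y_m(t_0)$ stays away from zero.
Put $h=1/(c\mu^m)$, and let $M^2$ be the mean of $\Delta_{m-1}$ on
$I=[t_0-2h,t_0]$. Since $h\to0$, we have $\limsup M^2\leq\Delta_k(t_0)$
for each $k$. Thus $M/c\to0$.

Equation~\eqref{e:Y} gives
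$|Y_m'|\leq\mu^m(3Y_m\Delta_{m-1}^{1/2}+\Delta_{m-1})$. Integrate
backwards from $t_0$ in $I$. As long as $Y_m\leq2c$, we find
$|Y_m-c|\leq12M+2M^2/c$. For large $m$ this is at most $13M<c$, so the
bound holds on all of $I$.

Choose $t_1\in[t_0-2h,t_0-h]$ with $\Delta_{m-1}(t_1)\leq2M^2$. Since
$(Y_{m+j}-Y_m)^2\leq j\Delta_{m-1}$, the function $R$ of
Lemma~\ref{l:tail} satisfies $R(t_1)\leq CM^2$. By that lemma
$R\leq CM^2$ on $[t_0-h,t_0]$. Hence for large $m$ the solution is
$\varepsilon_0$-flat at $(m,c,t_0)$, and Lemma~\ref{l:flat} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conv} for $\beta<1$]
Let $\delta>0$ be small, and take $m$ with $b_m\geq(1-\delta)b_\infty$ and
$b_\infty\mu^m\delta\geq2$. Put $c=b_\infty/t_0$ and $t_1=(1-\delta)t_0$.
By Lemma~\ref{l:comp}, for all large $t_0$ we have $|Y_m-c|\leq3\delta c$
on $[t_1,t_0]$. By Lemma~\ref{l:delta},
\[
R(t_1)\leq C\mu^m\|X(t_1)\|^2+Cc^2\leq C\mu^mc^2 .
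\]
If $t_0-1/(c\mu^m)\leq t\leq t_0$, then $t-t_1\geq\delta t_0/2$, and
Lemma~\ref{l:tail} gives
\[
R(t)\leq Cc^2\bigl(\mu^me^{-\kappa\delta\mu^m}+\delta^2\bigr).
\]
Fix $m=m(\delta)$ so large that the bracket is at most $2\delta^2$. Then
the solution is $C\delta$-flat at $(m,c,t_0)$ for all large $t_0$. By
Lemma~\ref{l:flat}, $K(t_0)$ exists and $|t_0Y_n(t_0)-b_n|\leq C\delta$
for $n\geq m$. Lemma~\ref{l:comp} takes care of $n<m$. Since $\delta$ is
arbitrary, the convergence is uniform in $n$, and
$tK(t)\to2^{\beta/3}b_\infty>0$.
\end{proof}

\end{document}
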